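# Comparing the Hecke algebras of Morris and Solleveld by their poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohara proved that two presentations of the Hecke algebra of a depth-zero Bernstein block, due to Morris and to Solleveld, have the same root system, and he expressed one set of generators in terms of the other. We give a short proof of his full theorem. It uses one parahoric subgroup and one parabolic subgroup, and makes no reduction to maximal Levi subgroups.

## 1. Introduction

A depth-zero Bernstein block of a reductive $p$-adic group has two standard progenerators. One is compactly induced from a type, and Morris [M1] computed its endomorphism algebra. The other is parabolically induced, and Solleveld [S1] computed its endomorphism algebra, extending work of Heiermann [He]. The two progenerators are isomorphic [D, BS].

Ohara [O, Theorems 1.1–1.3, stated in full in §7] made this isomorphism explicit and compared the two presentations: roots, parameters and generators. His is the only proof I know. It first treats maximal Levi subgroups, using a case analysis of homomorphisms between affine Hecke algebras of rank one. It then reduces the general case to that one by changing both the parahoric and the parabolic subgroup, and tracking the generators through both changes.

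**What is new.** The theorem is Ohara's. The proof is new in three places.

1. Additivity of lengths on one monoid identifies the two commutative subalgebras up to scalars (§4). This removes the Bushnell–Kutzko embedding $t_P$ and the proof of its independence of $P$ ([O, §4 and part of §7]).
2. The reflections of both presentations are read off, in all ranks at once, from the poles of a single projection (§5). This removes the reduction to maximal Levi subgroups ([O, §§9–10 and Appendix A]).
3. Squaring one identity and evaluating at $\pm1$ gives the root lengths, parameters and constants (§6). This replaces [O, Appendix D].

Two ideas are kept from [O] and reproved in §3. One is the construction of the isomorphism, which follows Dat [D]. The other is evaluation at a representative of a reflection [O, §8]. The positivity argument in Lemma 2(c) is standard [BK, HKP], as are the intertwining elements of §4 [L, §5].

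No result proved in [O] is used. The main inputs are the theorems of Morris and Solleveld, which define the objects being compared.

## 2. The two presentations and the theorem

Let $G$ be a connected reductive group over a non-archimedean local field with residue cardinality $q$. We identify groups with their rational points. We write $a\sim b$ for $a\in\mathbb C^\times b$.

For $p,p^*>1$ put
$$[p]=p^{1/2}-p^{-1/2}>0,\qquad F_{p,p^*}(x)=\sqrt p\;\frac{[p]\,x+[p^*]}{x-x^{-1}}.$$
This function has a pole at $x=1$, and
$$F_{p,p^*}(x)+F_{p,p^*}(x^{-1})=p-1. \tag{1}$$
In Bernstein's presentation of an affine Hecke algebra [L, §3], the generator $T$ attached to a simple root $\beta$ with parameters $p,p^*$ satisfies
$$(T+1)(T-p)=0,\qquad \theta_yT-T\theta_{s_\beta y}=F_{p,p^*}(\theta_{\beta^\vee})\,(\theta_y-\theta_{s_\beta y}). \tag{2}$$

### 2.1. The setting

The setting and hypotheses are those of [O]. Fix a maximal split torus $S$ and a proper subset $J$ of a basis of the affine root system. As in [M1, O], that system is taken to be irreducible. Let $K$ be the parahoric subgroup attached to $J$, and let $(\rho,V)$ be inflated from an irreducible cuspidal representation of its reductive quotient.

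Let $M\supset S$ be the Levi subgroup attached to $J$, with split centre $A_M$, and put $\mathfrak a=X_*(A_M)\otimes\mathbb R$. Define $H:M\to\mathfrak a$ by $\langle\chi,H(m)\rangle=\operatorname{ord}\chi(m)$ for rational characters $\chi$. Its kernel is $M^1$. This is the sign convention of [O] and of the published version of [S1]; Solleveld later reversed it [S2, §1]. The finite group $N_G(M)/M$ embeds in $\mathrm{GL}(\mathfrak a)$.

For a subgroup $Q$ write $K_Q=K\cap Q$, and put $\rho_M=\rho|_{K_M}$. The pair $(K,\rho)$ is a cover of $(K_M,\rho_M)$ [MP, §6], [M2]. Thus $\rho_M$ is irreducible, and the following holds for every parabolic subgroup $MU$, with opposite $M\bar U$.

**(C)** We have $K=K_UK_MK_{\bar U}$, and $\rho$ is trivial on $K_U$ and $K_{\bar U}$. For every smooth representation $\pi$ of $G$, the natural map $\operatorname{Hom}_K(\rho,\pi)\to\operatorname{Hom}_{K_M}(\rho_M,\pi_U)$ is bijective [BK, Theorem 7.9].

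Let $\widetilde K$ be the stabiliser in $M$ of the vertex attached to $K_M$. Ohara's two hypotheses are:

- $K$ is the full stabiliser of its facet in $G^1$, so that $K_M=\widetilde K\cap M^1$;
- $\rho_M$ occurs exactly once in a chosen irreducible representation $\tilde\rho$ of $\widetilde K$.

By [MP, Proposition 6.6 and its proof], $\sigma=\operatorname{ind}_{\widetilde K}^M\tilde\rho$ is irreducible supercuspidal, and every element of $M$ intertwining $\rho_M$ lies in $\widetilde K$. By Mackey theory, $\sigma_1=\operatorname{ind}_{K_M}^{M^1}\rho_M$ is therefore irreducible and occurs once in $\sigma$. This is the hypothesis of [S1, §10].

### 2.2. Morris's presentation

Let $\mathbb A$ be the zero set of $J$ in the enlarged apartment of $S$. It is an affine space under $\mathfrak a$. Let $\widetilde W=W(J,\rho)$ be the stabiliser of $J$ and of the class of $\rho$ in the Iwahori–Weyl group. It acts on $\mathbb A$.

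A representative $\dot w\in N_G(S)$ of $w\in\widetilde W$ normalises $M$, $K_M$ and the class of $\rho_M$. The linear part $Dw$ is the class of $\dot w$ in $N_G(M)/M$. If $Dw=1$, we call $w$ a *translation*. Then $\dot w\in M$, and $w$ translates $\mathbb A$ by $-H(\dot w)$ [T, 1.2]. Every element of $A_M$ represents a translation in $\widetilde W$.

We use [M1, Proposition 7.3 and Theorem 7.12] in the following form.

**(M1)** We have $\widetilde W=W_a\rtimes\Omega$. The group $W_a=R(J,\rho)$ acts faithfully on $\mathbb A$ as an affine Weyl group, and $\Omega$ is the stabiliser of its fundamental alcove $C$.

Let $\ell(w)$ be the number of walls separating $C$ from $wC$.

**(M2)** The algebra $\operatorname{End}_G(\operatorname{ind}_K^G\rho)$ has a basis $(\Phi_w)_{w\in\widetilde W}$. The operator $\Phi_w$ is convolution with a function $\phi_w:G\to\operatorname{End}V$ with support $K\dot wK$, satisfying $\phi_w(kgk')=\rho(k)\phi_w(g)\rho(k')$. If $\ell(ww')=\ell(w)+\ell(w')$, then $\Phi_w\Phi_{w'}\sim\Phi_{ww'}$. The $\Phi_w$ with $w\in W_a$ form the standard basis of an Iwahori–Hecke algebra $\mathcal H^{\rm Mor}$, whose parameters are all $>1$.

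Take a special point in the closure of $C$ as origin, so that $\mathbb A=\mathfrak a$. There is a unique reduced root system $R\subset\mathfrak a^*$ such that the walls are the hyperplanes $\beta=j$, with $\beta\in R$ and $j\in\mathbb Z$ [Bo, VI.2.5]. Choose positive roots $R^+$, with basis $\Delta$, so that
$$C=\{y:\ 0<\beta(y)<1\text{ for all }\beta\in R^+\}.$$
These are Ohara's $R^{\rm Mor}$ and $\Delta^{\rm Mor}$. The roots need not span $\mathfrak a^*$. Since $\widetilde W$ permutes the walls, $D\widetilde W$ preserves $R$ and $R^\vee$.

Let $s_\beta\in W_a$ be the reflection in $\beta=0$. Let $p_\beta$ and $p_\beta^*$ be the parameters of the walls $\beta=0$ and $\beta=1$. The Bernstein elements $\Theta_y$, for $y\in\mathbb ZR^\vee$, are multiplicative in $y$. For dominant $y$, $\Theta_y$ is $\Phi_t$ divided by the square root of its parameter, where $t\in W_a$ is translation by $y$.

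The algebra $\mathcal H^{\rm Mor}$ is generated by the $\Theta_y$ and the $\Phi_{s_\beta}$ with $\beta\in\Delta$. They satisfy (2), with $\Theta$ in place of $\theta$ and with parameters $p_\beta,p_\beta^*$.

### 2.3. Solleveld's presentation

As in [O], fix $P=MU$ such that every element of $R^+$ is a *negative* multiple of a root of $A_M$ in $U$. Using normalised induction, put
$$\Pi_M=\operatorname{ind}_{K_M}^M\rho_M=\operatorname{ind}_{M^1}^M\sigma_1,\qquad \Pi=I_P^G\Pi_M,\qquad \mathcal E=\operatorname{End}_G\Pi.$$

Let $M_\sigma$ be the stabiliser in $M$ of the class of $\sigma_1$, and let $Y=H(M_\sigma)$, a full lattice in $\mathfrak a$. By [S1, §10.1], $\operatorname{End}_M\Pi_M$ is the group algebra $B=\mathbb C[Y]$, acting by
$$(\theta_{H(m)}\psi)(m')=\sigma(m)^{-1}\psi(mm')\qquad(\psi\in\operatorname{ind}_{M^1}^M\sigma_1). \tag{3}$$
Induction embeds $B$ in $\mathcal E$. Let $L$ be the fraction field of $B$. Let $W\subset N_G(M)/M$ be the stabiliser of the inertial class of $\sigma$. It acts on $B$, with $w(\theta_y)\sim\theta_{wy}$.

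The indivisible roots of $A_M$ whose Harish-Chandra $\mu$-function has a zero on this inertial class form a $W$-stable root system $\Sigma$, with reflections $s_\alpha\in W$ [S1, §3]. It is ordered by $P$. Let $h_\alpha$ be the generator of $Y\cap\mathbb R\alpha^\vee$ that is a positive multiple of $\alpha^\vee$, and put $X_\alpha=\theta_{h_\alpha}$.

Normalise $\sigma$ by an unramified twist as in [S1, §3] and [O]. The $\mu$-functions then give Weyl-invariant parameters $q_\alpha\ge q_{\alpha*}\ge1$, with $q_\alpha>1$. Put
$$(e_\alpha,r_\alpha,r_\alpha^*)=\begin{cases}(1,\ q_\alpha q_{\alpha*},\ q_\alpha/q_{\alpha*})&\text{if }q_\alpha>q_{\alpha*},\\ (2,\ q_\alpha^2,\ q_\alpha^2)&\text{if }q_\alpha=q_{\alpha*}.\end{cases}$$
Let $\alpha'$ be the positive multiple of $\alpha$ with coroot $\alpha'^\vee=e_\alpha h_\alpha$. The $\alpha'$ form a root system $R'$, with basis $\Delta'$ given by $P$. These are Ohara's $R^{\rm Sol}$ and $\Delta^{\rm Sol}$. In both cases, substitution gives
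$$F'_\alpha:=\frac{(q_\alpha q_{\alpha*}-1)X_\alpha^2+(q_\alpha-q_{\alpha*})X_\alpha}{X_\alpha^2-1}=F_{r_\alpha,r_\alpha^*}(\theta_{\alpha'^\vee}).$$

We use [S1, §10.2, in particular Theorems 10.6 and 10.9] in the following form.

**(S1)** The space $\mathcal E_L=L\otimes_B\mathcal E$ is an algebra containing $\mathcal E$ and $L$. It decomposes as $\bigoplus_{w\in W}LJ_w$, where $J_1=1$ and $J_wb=w(b)J_w$ for $b\in L$.

**(S2)** For simple $\alpha\in\Sigma$ there are elements $T'_\alpha\in\mathcal E$ satisfying the braid relations and (2), with root $\alpha'$ and parameters $r_\alpha,r_\alpha^*$. Together with $B$ they generate an affine Hecke algebra $\mathcal H^{\rm Sol}$. The products $J_{w_1}T'_{w_2}$ form a $B$-basis of $\mathcal E$. Here $w_1\in W$ preserves the positive roots of $\Sigma$, and $w_2$ runs over the Weyl group of $\Sigma$.

**(S3)** The element $T'_\alpha$ is defined as follows. Let $M_\alpha\supset M$ be the Levi subgroup attached to $\alpha$. Choose an *admissible* representative $\dot s$ of $s_\alpha$, meaning one that lies in $M_\alpha^1$ and fixes the class of $\sigma_1$. Then
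$$T'_\alpha=F'_\alpha+X_\alpha^{\epsilon_\alpha}\mathcal J,\qquad (\mathcal J\xi)(\dot sg)=\eta\Big(\int_{\bar U\cap\dot s^{-1}U\dot s}\xi(ug)\,du\Big).$$
The integral is Harish-Chandra's intertwining operator, defined by rational continuation. In the model $\Pi_M\subset\sigma\otimes\mathbb C[M/M^1]$, the map $\eta$ is the tensor product of an isomorphism ${}^{\dot s}\sigma\to\sigma$ and conjugation by $\dot s$. Its scalar normalisation will not matter. Finally, $\epsilon_\alpha\in\{0,1\}$, and $\epsilon_\alpha=0$ if $q_{\alpha*}=1$.

### 2.4. The theorem

Let $\delta(m)=|\det(\operatorname{Ad}m\mid\operatorname{Lie}U)|$, and give $K_U$ volume $1$. Define $I:\operatorname{ind}_K^G\rho\to\Pi$ by
$$(I\varphi)(g)(m)=\delta(m)^{-1/2}\int_U\varphi(umg)\,du. \tag{4}$$

**Theorem (Ohara).** *The map $I$ is an isomorphism. Use it to identify $\operatorname{End}_G(\operatorname{ind}_K^G\rho)$ with $\mathcal E$. Then:*

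1. *$R=R'$, with the same coroots, and $\Delta=-\Delta'$.*
2. *$\Theta_y=\theta_y$ for all $y\in\mathbb ZR^\vee$.*
3. *Let $\alpha'\in\Delta'$ and $\beta=-\alpha'$. A representative of $s_\beta\in W_a$ is admissible; use it to define $T'_\alpha$. If $\epsilon_\alpha=0$, then*
$$(p_\beta,p_\beta^*)=(r_\alpha,r_\alpha^*),\qquad \Phi_{s_\beta}=r_\alpha-1-T'_\alpha.$$
*If $\epsilon_\alpha=1$, then $r_\alpha>r_\alpha^*$ and*
$$(p_\beta,p_\beta^*)=(r_\alpha^*,r_\alpha),\qquad \Phi_{s_\beta}=-\sqrt{r_\alpha^*/r_\alpha}\;\theta_{-\alpha'^\vee}T'_\alpha.$$

*In particular, $\mathcal H^{\rm Mor}\subset\mathcal H^{\rm Sol}$.*

To recover the wording of [O], note that $I$ is his $T_{\rho_M}\circ I_U$, and that his labels are the logarithms to base $q$ of our parameters. His involution $\iota$ is
$$\theta_y\mapsto\theta_{-y},\qquad T'_\alpha\mapsto r_\alpha-1-T'_\alpha=-r_\alpha (T'_\alpha)^{-1}.$$
It respects the braid relations, and it respects (2) by (1). Part 2 says that $\iota(\Theta_{-y})=\theta_y$. The two formulas in part 3 say that $\Phi_{s_\beta}$ equals $\iota(T'_\alpha)$ or $\iota(T^{\rm Sol}_{s,0})$ respectively, where
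$$T^{\rm Sol}_{s,0}=\sqrt{r_\alpha^*/r_\alpha}\;\theta_{\alpha'^\vee}(T'_\alpha-r_\alpha+1).$$
The second case requires $p_\beta\ne p_\beta^*$. It can therefore occur only in a component of type $A_1$, or for a long root in a component of type $C_n$.

## 3. Evaluation at a point

**Lemma 1.** *The map $I$ is an isomorphism.*

*Proof.* Let $\pi=C_c^\infty(G)$, with $G$ acting by left translation. Integration over $U$ identifies $\pi_U$ with $C_c^\infty(U\backslash G)$, equivariantly for $K_M$. We have $\operatorname{ind}_K^G\rho=\operatorname{Hom}_K(\rho^\vee,\pi)$, and induction in stages gives $\Pi=\operatorname{Hom}_{K_M}(\rho_M^\vee,\pi_U)$. Under these identifications, $I$ is the natural map. Since $\rho^\vee$ is also cuspidal, (C) applies to it. ∎

Say that $\psi\in\Pi_M$ has *level* $y$ if $\psi$ is nonzero and supported on $\{m:H(m)=-y\}$. By (3), the operator $\theta_{y'}$ adds $y'$ to the level. The action of $m\in M$ adds $H(m)$. Vectors of different levels are linearly independent, so for $b\in B$:
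$$\text{if $\psi$ has level $y$ and $b\psi$ has level $0$, then } b\sim\theta_{-y}. \tag{5}$$

For $v\in V$, let $\xi_v\in\Pi$ be the image under $I$ of the function supported on $K$ with value $v$ at $1$. The $\xi_v$ generate $\Pi$, and $v\mapsto\xi_v$ is $K$-equivariant. By (4), $\xi_v$ is supported on $PK=PK_{\bar U}$. Moreover, $\xi_v(1)$ is the function supported on $K_M$ with value $v$ at $1$.

**Lemma 2.** *Let $v\neq0$.*

*(a) If $n$ represents $w\in\widetilde W$, then $(\Phi_w\xi_v)(n)$ has level $0$.*

*(b) In the notation of (S3), $\xi_v(\dot s)=0$, and $(T'_\alpha\xi_v)(\dot s)$ has level $\epsilon_\alpha h_\alpha$.*

*(c) If $n$ represents a translation $t$ and $n^{-1}K_{\bar U}n\subset K$, then $t(0)\in Y$ and $\Phi_t\sim\theta_{t(0)}$.*

*Proof.* (a) The value of $(\Phi_w\xi_v)(n)$ at $m\in M$ is
$$\delta(m)^{-1/2}\int_U\phi_w(umn)v\,du.$$
The group $K'=nKn^{-1}$ has the decomposition $K'_{\bar U}K_MK'_U$, by (C) applied to $n^{-1}\bar Pn$. If $umn\in KnK$, then $um\in KK'=K_UK_{\bar U}K'$. Hence
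$$um=k_1k_2\,k_2'k_0k_1',\qquad k_1\in K_U,\ \ k_2\in K_{\bar U},\ \ k_2'\in K'_{\bar U},\ \ k_0\in K_M,\ \ k_1'\in K'_U.$$
Then $k_2k_2'\in P\cap\bar U=1$, and so $m=k_0\in K_M$. Since $\rho$ is trivial on $k_1$ and on $n^{-1}k_1'n$, we get $\phi_w(umn)=\rho(m)\phi_w(n)$.

Thus $(\Phi_w\xi_v)(n)$ is supported on $K_M$, and its value at $1$ is a positive multiple of $\phi_w(n)v$. This is nonzero, because $\phi_w(n)$ is a nonzero intertwiner between irreducible representations of $K_M$.

(b) If $g\in P\bar U$, then $g^{-1}Pg\cap\bar U=1$. But $\dot s^{-1}P\dot s\cap\bar U$ contains the root group of $-\alpha$. So $\dot s\notin P\bar U$, and $\xi_v(\dot s)=0$.

On $\bar U$, the function $\xi_v$ equals $\xi_v(1)$ on $K_{\bar U}$ and vanishes elsewhere. For $g=1$, the integrand in (S3) is therefore compactly supported, and $(\mathcal J\xi_v)(\dot s)\sim\eta(\xi_v(1))$. Vectors of level $0$ are those lying in $\sigma\otimes1$, which $\eta$ preserves. The term $F'_\alpha\xi_v(\dot s)$ vanishes, so the claim follows.

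(c) The hypothesis gives $KnK=K_UnK\subset PK$. Hence $\Phi_t\xi_v$ is supported on $PK$. By Frobenius reciprocity, there is $b\in\operatorname{End}_M\Pi_M=B$ with $(\Phi_t\xi_v)(1)=b\,\xi_v(1)$ for all $v$.

The $K$-maps $v\mapsto\Phi_t\xi_v$ and $v\mapsto b\xi_v$ take values supported on $PK$ and agree at $1$, so they are equal. Thus $\Phi_t=b$. Now $\xi_v(n)$ has level $H(n)=-t(0)$, and we conclude by (a) and (5). ∎

## 4. Both presentations have the same shape

Call the elements of $LJ_w$ *homogeneous of degree $w$*. Let $\operatorname{pr}:\mathcal E_L\to L$ be the projection to the component of degree $w=1$. We have the following test.

**(T)** Let $0\ne\tau\in\mathcal E_L$ and $w\in\mathrm{GL}(\mathfrak a)$. Suppose that $\tau\theta_y\sim\theta_{wy}\tau$ for a set of $y\in Y$ spanning $\mathfrak a$. Then $w\in W$, and $\tau$ is homogeneous of degree $w$.

Indeed, if $J_{w'}$ occurs in $\tau$, comparing its coefficients gives $w'y=wy$ for all those $y$. In particular, products of homogeneous elements are homogeneous, and degrees multiply.

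The $B$-basis in (S2) contains $1$ and $T'_\alpha$, and it is an $L$-basis of $\mathcal E_L$. Hence
$$\mathcal E\cap L=B,\qquad \mathcal E\cap(L\oplus LT'_\alpha)=B\oplus BT'_\alpha. \tag{6}$$
By (2) and (T), the nonzero element $T'_\alpha-F'_\alpha$ is homogeneous of degree $s_\alpha$. By (S2), $\mathcal E$ is generated by the $T'_\alpha$ and homogeneous elements. We now prove the corresponding facts for Morris's generators.

Consider the monoid
$$\widetilde W^+=\{w\in\widetilde W:\ Dw(R^+)=R^+\text{ and }w(0)\text{ is dominant}\}.$$
For $w\in\widetilde W^+$ we have $wC=C+w(0)$, so $\ell(w)=\sum_{\beta\in R^+}\beta(w(0))$. Also $ww'(0)=w(0)+Dw(w'(0))$, and $Dw$ permutes $R^+$. So $\ell$ is additive on $\widetilde W^+$, and (M2) gives
$$\Phi_w\Phi_{w'}\sim\Phi_{ww'}\qquad(w,w'\in\widetilde W^+). \tag{7}$$

**Lemma 3.**

*(a) For every translation $t\in\widetilde W^+$ we have $\Phi_t\sim\theta_{t(0)}$. Hence $\mathbb ZR^\vee\subset Y$, and $\Theta_y\sim\theta_y$ for $y\in\mathbb ZR^\vee$.*

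*(b) For $w\in\widetilde W^+$, the element $\Phi_w$ is homogeneous of degree $Dw$.*

*(c) For $\beta\in\Delta$ put $F_\beta=F_{p_\beta,p_\beta^*}(\Theta_{\beta^\vee})\in L$. Then $s_\beta\in W$, and $\Phi_{s_\beta}-F_\beta$ is nonzero and homogeneous of degree $s_\beta$.*

*(d) The algebra $\mathcal E$ is generated by $B$, the $\Phi_w$ with $w\in\widetilde W^+$, and the $\Phi_{s_\beta}$ with $\beta\in\Delta$.*

*Proof.* (a) Choose $a\in A_M$ with $\alpha(H(a))$ large and positive for all roots $\alpha$ in $U$. By the choice of $P$, it represents a translation $t'\in\widetilde W^+$. Conjugation by $a^{-1}$ contracts $\bar U$, so we may arrange that both $a$ and $\dot ta$ satisfy the hypothesis of Lemma 2(c). Then (7) gives
$$\Phi_t\sim\Phi_{tt'}\Phi_{t'}^{-1}\sim\theta_{t(0)}.$$
The second assertion follows because dominant elements generate $\mathbb ZR^\vee$.

(b) Let $t\in\widetilde W^+$ be a translation, and put $y=t(0)$. Then $wtw^{-1}\in\widetilde W^+$ is a translation by $Dw(y)$. By (7) and (a),
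$$\Phi_w\theta_y\sim\Phi_{wt}\sim\theta_{Dw(y)}\Phi_w.$$
These $y$ include all dominant points of the lattice $H(A_M)$, so they span $\mathfrak a$. Apply (T).

(c) Write $s=s_\beta$ and $\tau=\Phi_s-F_\beta$. Since $F_\beta\notin B$, (6) shows that $\tau\ne0$. By (2) and (a), $\tau\theta_y\sim\theta_{sy}\tau$ for $y\in\mathbb ZR^\vee$.

Next, let $t$ be a translation such that every root of $R$ vanishes on $y=t(0)$. Then $t\in\Omega\cap\widetilde W^+$. It commutes with $s$, because $W_a$ is normal and acts faithfully. So (M2) gives $\Phi_t\Phi_s\Phi_t^{-1}=c\,\Phi_s$ for some $c\in\mathbb C^\times$. Both $\Phi_s$ and $c\,\Phi_s$ satisfy $T^2=(p_\beta-1)T+p_\beta$, and $p_\beta\neq1$, so $c=1$. By (a), $\tau$ therefore commutes with $\theta_y=\theta_{sy}$.

These two kinds of vectors $y$ span $\mathfrak a$. Apply (T).

(d) The subalgebra generated by these elements contains $\mathcal H^{\rm Mor}$, by (a). By (M1) and (M2), it suffices to show that it contains $\Phi_\omega$ for each $\omega\in\Omega$.

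Choose $w\in W_a$ fixing $0$ such that $D(\omega w)$ preserves $R^+$. The point $\omega w(0)=\omega(0)$ lies in the closure of $C$, so it is dominant. Thus $\omega w\in\widetilde W^+$, and $\Phi_\omega\sim\Phi_{\omega w}\Phi_w^{-1}$ with $\Phi_w^{-1}\in\mathcal H^{\rm Mor}$. ∎

## 5. The poles determine the reflections

**Lemma 4.** *Let $0\ne d\in B^W$. Suppose that $\mathcal E$ is generated by homogeneous elements and by elements $T_i$ such that $T_i-F_i$ is homogeneous for some $F_i\in B[1/d]$. Then $\operatorname{pr}(\mathcal E)\subset B[1/d]$.*

*Proof.* The element $d$ is central in $\mathcal E_L$. The algebra $\mathcal E[1/d]$ is generated by homogeneous elements, so it contains the homogeneous components of each of its elements. By (6), its intersection with $L$ is $B[1/d]$. ∎

**Proposition 5.** *There is a bijection $\beta\leftrightarrow\alpha'$ between $\Delta$ and $\Delta'$ such that $s_\beta=s_\alpha$ on $\mathfrak a$ and $\beta^\vee\in\mathbb R_{<0}\,h_\alpha$.*

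*Proof.* By Lemma 3, all degrees occurring in elements of $\mathcal E$ lie in $D\widetilde W$. Since $\mathcal E$ spans $\mathcal E_L$ over $L$, we get $W\subset D\widetilde W$. Thus $W$ preserves the set $\Lambda$ of lines spanned by coroots of $R$. It also preserves the corresponding set $\Lambda'$ for $R'$, and it contains both Weyl groups.

Apply Lemma 4 to Morris's generators, with
$$d=\prod_{w\in W}\prod_{\beta\in\Delta}w\big(\Theta_{\beta^\vee}^2-1\big).$$
For each $\alpha'\in\Delta'$ we obtain $F'_\alpha=\operatorname{pr}(T'_\alpha)\in B[1/d]$.

The function $F'_\alpha$ has a pole along the hypersurface $\theta_{\alpha'^\vee}=1$ of the torus $\operatorname{Spec}B$. So this hypersurface lies in the zero set of $d$, which is a finite union of hypersurfaces $\theta_{w\beta^\vee}=\text{constant}$. If $y,y'$ are linearly independent, level sets of $\theta_y$ and $\theta_{y'}$ meet in codimension two. Hence $\alpha'^\vee$ is proportional to some $w\beta^\vee$.

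Every root is Weyl-conjugate to a simple root, so $\Lambda'\subset\Lambda$. The same argument with the two presentations exchanged gives $\Lambda\subset\Lambda'$.

A reflection in the finite group $W$ is orthogonal for an invariant inner product, so it is determined by its $(-1)$-eigenline. The two root systems therefore have the same reflections and the same Weyl chambers. A vector on which all roots in $U$ are positive is strictly dominant for $R'$ and strictly antidominant for $R$. So the two dominant chambers are opposite, which proves the proposition. ∎

## 6. Proof of the theorem

Fix $\beta\leftrightarrow\alpha'$ as in Proposition 5, and let $\dot s$ represent $s=s_\beta\in W_a$. It lies in $M_\alpha$, since its class in $W$ is $s_\alpha$. It fixes a point of the enlarged apartment, so it lies in a compact subgroup, and hence in $M_\alpha^1$. It normalises $K_M$ and the class of $\rho_M$, so it fixes the class of $\sigma_1$. Thus $\dot s$ is admissible.

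Everything so far holds for any admissible representatives. From now on we use these.

Drop the subscripts $\alpha$ and $\beta$, and put
$$x=\Theta_{\beta^\vee},\qquad z=\theta_{\alpha'^\vee}=X^e,\qquad \tau=\Phi_s-F_{p,p^*}(x),\qquad \tau'=T'-F_{r,r^*}(z).$$
Since $h_\alpha$ is primitive in $Y$, Proposition 5 and Lemma 3(a) give
$$\beta^\vee=-jh_\alpha,\qquad x=cX^{-j}$$
for some integer $j\ge1$ and some $c\in\mathbb C^\times$.

**Step 1: the ratio of $\tau$ to $\tau'$.** Both are nonzero and homogeneous of degree $s$, so $\tau=b_1\tau'$ with $b_1\in L^\times$. Thus
$$\Phi_s=b_1T'+b_0,\qquad b_0=F_{p,p^*}(x)-b_1F_{r,r^*}(z).$$
By (6), $b_0$ and $b_1$ lie in $B$. Apply both sides to $\xi_v$ and evaluate at $\dot s$. Since $\xi_v(\dot s)=0$, we get
$$(\Phi_s\xi_v)(\dot s)=b_1\,(T'\xi_v)(\dot s).$$
Lemma 2(a), Lemma 2(b) and (5) now give $b_1\sim X^{-\epsilon}$. Write
$$b_1=\kappa\sqrt{p/r}\;X^{-\epsilon},\qquad\kappa\in\mathbb C^\times.$$

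**Step 2: squaring.** By (2), $x\tau=\tau x^{-1}$ and $X\tau'=\tau'X^{-1}$. Since $\tau=b_1\tau'$ and $x=cX^{-j}$, these identities give
$$c^2=1,\qquad \tau^2/p=\kappa^2\,\tau'^2/r. \tag{8}$$
Substitute $\Phi_s=\tau+F_{p,p^*}(x)$ in $\Phi_s^2=(p-1)\Phi_s+p$ and apply $\operatorname{pr}$. Using (1), we find
$$\tau^2=p+F_{p,p^*}(x)F_{p,p^*}(x^{-1})=p\,\big(1-[p][p^*]\,x+O(x^2)\big),$$
where the last expression is the expansion at $x=0$. In the same way, by the symmetry of the middle expression,
$$\tau'^2=r\,\big(1-[r][r^*]\,z^{-1}+O(z^{-2})\big).$$
So (8) becomes an identity of power series in $X^{-1}$:
$$1-[p][p^*]\,c\,X^{-j}+O(X^{-2j})=\kappa^2\big(1-[r][r^*]\,X^{-e}+O(X^{-2e})\big).$$
The constant terms give $\kappa^2=1$. All four brackets are positive, so the first nonconstant terms give $j=e$ and $c>0$. Hence $c=1$.

We have shown that $\beta^\vee=-\alpha'^\vee$ and $\Theta_{\beta^\vee}=\theta_{\beta^\vee}$. Since $s_\beta=s_\alpha$, also $\beta=-\alpha'$. This holds for every simple root, and parts 1 and 2 follow.

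**Step 3: cancellation of poles.** Now $x=z^{-1}$, so
$$b_0=-\sqrt p\;\frac{[p]z^{-1}+[p^*]+\kappa X^{-\epsilon}\big([r]z+[r^*]\big)}{z-z^{-1}}. \tag{9}$$
Since $b_0\in B$, the numerator vanishes wherever $z=\pm1$. At $X=1$, positivity of the brackets gives
$$\kappa=-1,\qquad [p]+[p^*]=[r]+[r^*]. \tag{10}$$
If $\epsilon=1$ and $e=2$, the numerator at $X=-1$, where $z=1$, is a sum of four positive numbers. So this case does not occur, and $X^{-\epsilon}=z^{-\epsilon}$. At $z=-1$ we now obtain
$$[p]-[p^*]=(-1)^\epsilon\big([r]-[r^*]\big). \tag{11}$$
The function $p\mapsto[p]$ is injective, so (10) and (11) determine $p$ and $p^*$.

- If $\epsilon=0$, then $(p,p^*)=(r,r^*)$. Hence $b_1=-1$, and (9) gives $b_0=r-1$.
- If $\epsilon=1$, then $(p,p^*)=(r^*,r)$. Hence $b_1=-\sqrt{r^*/r}\,z^{-1}$, and (9) gives $b_0=0$. In this case $e=1$, and $q_{\alpha*}>1$ by (S3), so $r/r^*=q_{\alpha*}^2>1$.

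This proves part 3. By parts 2 and 3, all generators of $\mathcal H^{\rm Mor}$ lie in $\mathcal H^{\rm Sol}$. ∎

## References

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4–6, Hermann, 1968.

[BK] C. J. Bushnell and P. C. Kutzko, *Smooth representations of reductive p-adic groups: structure theory via types*, Proc. London Math. Soc. 77 (1998), 582–634.

[BS] P. Bakić and G. Savin, arXiv:2011.02456, Lemma B.3.

[D] J.-F. Dat, *Finitude pour les représentations lisses de groupes p-adiques*, J. Inst. Math. Jussieu 8 (2009), 261–333.

[He] V. Heiermann, *Opérateurs d'entrelacement et algèbres de Hecke avec paramètres d'un groupe réductif p-adique: le cas des groupes classiques*, Selecta Math. 17 (2011), 713–756.

[HKP] T. Haines, R. Kottwitz and A. Prasad, *Iwahori–Hecke algebras*, J. Ramanujan Math. Soc. 25 (2010), 113–145.

[L] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989), 599–635.

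[M1] L. Morris, *Tamely ramified intertwining algebras*, Invent. Math. 114 (1993), 1–54.

[M2] L. Morris, *Level zero G-types*, Compositio Math. 118 (1999), 135–157.

[MP] A. Moy and G. Prasad, *Jacquet functors and unrefined minimal K-types*, Comment. Math. Helv. 71 (1996), 98–121.

[O] K. Ohara, *A comparison of endomorphism algebras*, arXiv:2301.09182.

[S1] M. Solleveld, *Endomorphism algebras and Hecke algebras for reductive p-adic groups*, J. Algebra 606 (2022), 371–470.

[S2] M. Solleveld, *Parameters of Hecke algebras for Bernstein components of p-adic groups*, arXiv:2103.13113.

[T] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979), 29–69.
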